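\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath}

\title{A short proof of the exponential bound on finite ambiguity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{finite automata, degree of ambiguity, matrix semigroups}
\nolinenumbers
\hideLIPIcs

\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\trans}[1]{\xrightarrow{#1}}

\begin{document}

\maketitle

\begin{abstract}
A nondeterministic finite automaton is finitely ambiguous if the number of its accepting runs over a word is bounded independently of the word. Kiefer, Mazowiecki, Ryzhikov and Wi\'sniewski recently proved that for automata with $n$ states this number is at most $2^{\Oh(n)}$. We give a short and self-contained proof of their theorem, with the explicit bound $65^n$.
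\end{abstract}

\section{Introduction}
\label{sec:introduction}

A nondeterministic finite automaton (NFA) may accept the same word in many ways. It is $N$-ambiguous if no word has more than $N$ accepting runs, and finitely ambiguous if this holds for some $N$; see~\cite{HSS17} for a survey. The value of $N$ matters for algorithms. For instance, an $N$-ambiguous weighted automaton can be split into unambiguous ones~\cite{KLMP04}, at a cost that grows with $N$. One therefore wants to bound $N$ in terms of the number of states $n$.

Weber and Seidl~\cite{WS91} proved that $N = 2^{\Oh(n\log n)}$ always suffices. Kiefer, Mazowiecki, Ryzhikov and Wi\'sniewski~\cite{KMRW26} lowered this to $2^{\Oh(n)}$, which is optimal up to the base of the exponential. Theirs is the only proof of this bound that we know. In this paper we simplify it. Our proof uses no earlier results on automata, treats all finitely ambiguous NFAs directly, and gives $N = 65^n$.

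The question can also be asked about finite semigroups of matrices~\cite{MS77,WS91b}, because products of transition matrices count runs. For generators with nonnegative integer entries, a bound on ambiguity gives a bound on the entries of all products (\cref{theorem:matrices}). For rational generators see the recent work~\cite{AGLSW26}.

\paragraph*{Technical overview}
The starting point is due to Kiefer et al.~\cite{KMRW26}. They associate with a run the time interval between its departure from its first strongly connected component (SCC) and its arrival in its last SCC. They compare runs through the reachable subsets of the first SCC and the co-reachable subsets of the last, and they cut runs inside their intervals, which leads to Catalan numbers. We keep these ideas.

Their proof begins with a reduction of Weber and Seidl to automata whose SCCs form a chain. Using the characterisation of finite ambiguity by a forbidden pattern, also from~\cite{WS91}, they bound the size of a family of disjoint intervals. They then choose cut points by a greedy procedure. The resulting recurrence depends on the size of the smaller of the two outer SCCs, and this dependence has to be carried through the induction.

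We do the induction on a different object, called a \emph{bundle}: a set of runs that leave the first SCC in the same way, enter the last SCC in the same way, and \emph{already share a cut point}. If we cut a bundle in a middle SCC, then each half falls apart into bundles again. It is enough to sort the runs of that half by one state and two subsets of the middle SCC. So there are no intervals to pack and no greedy choices to make. Moreover, the sizes of the outer SCCs disappear from the recurrence, which becomes
\[
 B(i,j) \le 1 + \sum_{i<h<j} c_h \cdot B(i,h)\cdot B(h,j).
\]
Here $B(i,j)$ is the size of the largest bundle from the $i$-th SCC to the $j$-th, and $c_h$ depends only on the size of the $h$-th SCC. This is the recurrence for weighted binary search trees. Its term $1$ accounts for skipping all the middle SCCs, so the reduction to chains is not needed. Nor is the forbidden pattern, as the pumping facts we use follow directly from the definition of finite ambiguity.

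\paragraph*{Organisation}
\Cref{sec:preliminaries} fixes notation and proves the pumping facts. \Cref{sec:upper} contains the proof of the bound and its consequence for matrices. \Cref{sec:lower} recalls why the bound has to be exponential.

\section{Preliminaries}
\label{sec:preliminaries}

An NFA $\A = (Q,\Sigma,\delta,Q_I,Q_F)$ has a finite set of states $Q$, a finite alphabet $\Sigma$, transitions $\delta \subseteq Q\times\Sigma\times Q$, initial states $Q_I \subseteq Q$ and final states $Q_F\subseteq Q$. A \emph{run} over $w = w_1\ldots w_m$ is a sequence of states $q_0,\ldots,q_m$ with $(q_{t-1},w_t,q_t)\in\delta$ for $1\le t\le m$. It is \emph{accepting} if $q_0\in Q_I$ and $q_m\in Q_F$. The notation $p\trans{w}q$ means that some run over $w$ leads from $p$ to $q$. For $0\le s\le t\le m$ we put $w(s,t] = w_{s+1}\ldots w_t$.

An NFA is \emph{trim} if each of its states occurs in some accepting run. Deleting the other states preserves all accepting runs. Two states are in the same SCC if each is reachable from the other. We number the SCCs $Q_i$ by consecutive integers so that no transition decreases the number, and we write $n_i = |Q_i|$. In particular, a run that starts and ends in $Q_i$ never leaves $Q_i$.

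Both parts of the following lemma are known, the first from~\cite{WS91} and the second from~\cite[Section~2]{KMRW26}. We prove them by counting runs.

\begin{lemma}\label{lemma:pumping}
Let $\A$ be a trim finitely ambiguous NFA and let $x$ be a word.
\begin{enumerate}
 \item\label{item:unique} If $p$ and $q$ are in the same SCC, then at most one run over $x$ leads from $p$ to $q$.
 \item\label{item:sets} Let $U,V\subseteq Q$ be disjoint. Suppose that every state of $U$ is reached from $U$ by a run over $x$, and that every state of $V$ has a run over $x$ into $V$. Then no run over $x$ leads from $U$ to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A$ be $N$-ambiguous. As $\A$ is trim, all runs between two given states extend to accepting runs by one fixed prefix and one fixed suffix. So every word has at most $|Q|^2N$ runs, accepting or not. We contradict this in both cases by taking $e$ large.

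(\ref{item:unique}) Take $y$ with $q\trans{y}p$. Two runs over $x$ from $p$ to $q$ would give $2^e$ runs over $(xy)^e$.

(\ref{item:sets}) Suppose there is such a run. For $0\le d\le e$, extend it backwards through $U$ by $d$ copies of $x$, and forwards through $V$ by $e-d$ copies. After reading $c$ copies of $x$, the extended run is in $U$ if $c\le d$ and in $V$ if $c>d$. We get $e+1$ distinct runs over $x^{e+1}$.
\end{proof}

\section{Upper bound}
\label{sec:upper}

\begin{theorem}\label{theorem:main}
Every finitely ambiguous NFA with $n$ states is $65^n$-ambiguous.
\end{theorem}

For the next definition and the two lemmas, fix a trim finitely ambiguous NFA and a word $w$. A \emph{vertex} is a pair $(p,s)$ of a state $p$ and a time $0\le s\le |w|$. For $s \le s'$, a \emph{path} from $u=(p,s)$ to $v=(q,s')$ is a run $\rho$ over $w(s,s']$ from $p$ to $q$. We denote its states by $\rho(s),\ldots,\rho(s')$.

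Suppose that $p\in Q_i$ and $q\in Q_j$ with $i<j$. For $s\le t\le s'$ let
\[
 U_t = \set{p'\in Q_i \mid p\trans{w(s,t]}p'}
 \qquad\text{and}\qquad
 V_t = \set{q'\in Q_j \mid q'\trans{w(t,s']}q}.
\]
For a path $\rho$ from $u$ to $v$, let $\ell=\ell(\rho)$ be the last time at which it is in $Q_i$, and let $r=r(\rho)$ be the first time at which it is in $Q_j$. Thus $\ell<r$. The \emph{exit} of $\rho$ is the pair $(\rho(\ell),U_\ell)$, and its \emph{entry} is the pair $(\rho(r),V_r)$. Each of these consists of a state and a set containing that state; the time is not recorded.

The sets $U_t$ are defined without reference to $v$. Hence a prefix of $\rho$ that ends outside $Q_i$ has the same exit as $\rho$. Likewise, a suffix that starts outside $Q_j$ has the same entry as $\rho$.

\begin{definition}
A set $X$ of paths from $u$ to $v$ is a \emph{bundle} if all its paths have the same exit and the same entry, and there is a time $\tau$ such that $\ell(\rho)\le\tau<r(\rho)$ for all $\rho\in X$. We write $B(i,j)$ for the largest size of a bundle, over all $u$ with state in $Q_i$ and all $v$ with state in $Q_j$.
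\end{definition}

When one of the exit and the entry is fixed, the number of bundles we need depends only on the SCC at the \emph{other} end. Put $\gamma_h = n_h4^{n_h}/2$.

\begin{lemma}\label{lemma:sorting}
The paths from $u$ to $v$ with a given exit split into at most $\gamma_j$ bundles. Those with a given entry split into at most $\gamma_i$ bundles.
\end{lemma}

\begin{proof}
Suppose that some path from $u$ to $v$ is in $Q_i$ at time $t$ and in $Q_j$ at time $t'$. Then
\begin{equation}\label{eq:change}
 (U_t,V_t)\neq(U_{t'},V_{t'}).
\end{equation}
Indeed, consider runs over $x=w(t,t']$. Every state of $U_{t'}$ is reached from $U_t$, every state of $V_t$ has a run into $V_{t'}$, and the path gives a run from $U_t$ to $V_{t'}$. So equality would contradict \cref{lemma:pumping}(\ref{item:sets}).

Sort the paths with a given exit by their entry and by the set $V_\ell$. There are at most $n_j2^{n_j-1}\cdot 2^{n_j}=\gamma_j$ classes, and $(U_\ell,V_\ell)$ is constant on each. If two paths of one class had $r(\rho)\le\ell(\rho')$, then $\rho$ would violate~\eqref{eq:change} with $t=\ell(\rho)$ and $t'=\ell(\rho')$. So each class is a bundle, with $\tau$ the largest value of $\ell$ in the class.

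Symmetrically, sort the paths with a given entry by their exit and by $U_r$. There are at most $\gamma_i$ classes, and $(U_r,V_r)$ is constant on each. If $r(\rho)\le\ell(\rho')$ within a class, then $\rho'$ violates~\eqref{eq:change} with $t=r(\rho)$ and $t'=r(\rho')$. Again each class is a bundle.
\end{proof}

\begin{example}
If $Q_i=\set{p}$ and $Q_j=\set{q}$, then there is only one exit and $\gamma_j=2$. Every path must read, between times $\ell$ and $r$, either the last letter of $w(s,s']$ on which $q$ has no loop (if $V_\ell=\emptyset$) or the first letter on which $p$ has no loop (if $V_\ell=\set{q}$). These are the two bundles.
\end{example}

Cutting a bundle at its common time now gives the recurrence. Put $c_h=64^{n_h}/4$.

\begin{lemma}\label{lemma:recursion}
For all $i<j$ we have $B(i,j)\le 1+\sum_{i<h<j}c_h\cdot B(i,h)\cdot B(h,j)$.
\end{lemma}

\begin{proof}
Let $X$ be a bundle from $u$ to $v$ with time $\tau$. At most one path in $X$ has $\ell=\tau$ and $r=\tau+1$. Indeed, the exit and the entry give its states at times $\tau$ and $\tau+1$, and the rest is determined by \cref{lemma:pumping}(\ref{item:unique}).

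Every other path in $X$ has $\ell<\tau<r$ or $\ell<\tau+1<r$. So it passes through a vertex $z\in Q_h\times\set{\tau,\tau+1}$ with $i<h<j$. Fix $z$ and cut at $z$ all paths of $X$ that pass through it. The prefixes are paths from $u$ to $z$ with a common exit, so by \cref{lemma:sorting} there are at most $\gamma_hB(i,h)$ of them. The suffixes are paths from $z$ to $v$ with a common entry, so there are at most $\gamma_hB(h,j)$ of them. For each $h$ there are $2n_h$ choices of $z$, and therefore
\[
 |X|\le 1+\sum_{i<h<j}2n_h\gamma_h^2\cdot B(i,h)\cdot B(h,j).
\]
Finally, $2n_h\gamma_h^2=2n_h^3\cdot 16^{n_h}/4\le c_h$, because $2d^3\le 4^d$ for every integer $d\ge1$.
\end{proof}

\begin{proof}[Proof of \cref{theorem:main}]
We may assume that the NFA accepts some word and is trim. Let $Q_1,\ldots,Q_k$ be its SCCs. Add a fresh letter $\#$ and two states $q_{\mathrm{in}}$ and $q_{\mathrm{out}}$, with $\#$-transitions from $q_{\mathrm{in}}$ to all initial states and from all final states to $q_{\mathrm{out}}$. Make $q_{\mathrm{in}}$ the only initial state and $q_{\mathrm{out}}$ the only final state. The new NFA accepts only words $\#y\#$ with $y\in\Sigma^*$, and its accepting runs over $\#y\#$ correspond bijectively to the old accepting runs over $y$. So it is trim and finitely ambiguous. It has two more SCCs, $Q_0=\set{q_{\mathrm{in}}}$ and $Q_{k+1}=\set{q_{\mathrm{out}}}$.

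Fix $w=\#y\#$. All accepting runs over $w$ have $\ell=0$ and $r=|w|$, so they form a single bundle. It remains to bound $B(0,k+1)$.

Give a binary search tree with key set $S$ the weight $\prod_{h\in S}c_h$. Let $T(i,j)$ be the total weight of all such trees with $S\subseteq\set{i+1,\ldots,j-1}$. A tree is either empty or consists of a root $h$ and two subtrees, so
\[
 T(i,j)=1+\sum_{i<h<j}c_h\cdot T(i,h)\cdot T(h,j).
\]
By \cref{lemma:recursion} and induction on $j-i$ we get $B(i,j)\le T(i,j)$. The number of trees with key set $S$ is the $|S|$-th Catalan number, which is at most $4^{|S|}$. Hence
\[
 B(0,k+1)\le\sum_{S\subseteq\set{1,\ldots,k}}\ \prod_{h\in S}4c_h
 =\prod_{h=1}^k\bigl(1+64^{n_h}\bigr)\le\prod_{h=1}^k 65^{n_h}\le 65^n. \qedhere
\]
\end{proof}

As in~\cite{KMRW26}, where the generators are zero-one matrices, the bound transfers to matrix semigroups. Larger entries cost the same extra factor as in the work of Weber and Seidl~\cite{WS91,WS91b}.

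\begin{theorem}\label{theorem:matrices}
Let $n,K\ge1$ and let $\mathcal{M}$ be a finite semigroup generated by $n\times n$ matrices with entries in $\set{0,\ldots,K}$. Then the entries of each matrix in $\mathcal{M}$ sum to at most $65^nK^{n-1}$.
\end{theorem}

\begin{proof}
Take the generators as letters and $1,\ldots,n$ as states, all of them initial and final. For each generator $M$ and each entry $M_{pq}>0$, add a transition $(p,M,q)$ of weight $M_{pq}$. The weight of a run is the product of the weights of its transitions. The entries of a product of generators then sum to the total weight of the runs over the corresponding word. All weights are at least $1$ and $\mathcal{M}$ is finite, so the NFA is finitely ambiguous. By \cref{theorem:main}, each word has at most $65^n$ runs.

A transition inside an SCC has weight $1$, since otherwise repeating a cycle through it would produce unbounded entries. A run changes its SCC at most $n-1$ times, so its weight is at most $K^{n-1}$.
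\end{proof}

\section{Lower bounds}
\label{sec:lower}

A standard example over one letter shows that \cref{theorem:main} is tight up to the base. Take the states $1,\ldots,n$, with a transition from $i$ to $j$ whenever $i<j$, and a loop on $n$. All states are initial and only $n$ is final. An accepting run of a given length is determined by the subset of $\set{1,\ldots,n-1}$ that it visits, and for length at least $n-1$ every subset occurs. So the largest number of accepting runs over a word is exactly $2^{n-1}$.

Kiefer et al.~\cite[Section~5]{KMRW26} construct finitely ambiguous NFAs with $\Omega((1+\sqrt2)^n)$ accepting runs over a single word. The optimal base therefore lies between $1+\sqrt2$ and $65$.

\begin{thebibliography}{9}

\bibitem{AGLSW26}
Rida Ait El Manssour, Roland Guttenberg, Nathan Lhote, Mahsa Shirmohammadi, and James Worrell.
Revisiting finiteness of matrix monoids.
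arXiv:2611.26143, 2026.

\bibitem{HSS17}
Yo-Sub Han, Arto Salomaa, and Kai Salomaa.
Ambiguity, nondeterminism and state complexity of finite automata.
\emph{Acta Cybernetica}, 23(1):141--157, 2017.

\bibitem{KMRW26}
Stefan Kiefer, Filip Mazowiecki, Andrew Ryzhikov, and Antoni Wi\'sniewski.
Stronger bounds on the degree of ambiguity of finite automata.
arXiv:2610.08525, 2026.

\bibitem{KLMP04}
Ines Klimann, Sylvain Lombardy, Jean Mairesse, and Christophe Prieur.
Deciding unambiguity and sequentiality starting from a finitely ambiguous max-plus automaton.
\emph{Theoretical Computer Science}, 327(3):349--373, 2004.

\bibitem{MS77}
Arnaldo Mandel and Imre Simon.
On finite semigroups of matrices.
\emph{Theoretical Computer Science}, 5(2):101--111, 1977.

\bibitem{WS91}
Andreas Weber and Helmut Seidl.
On the degree of ambiguity of finite automata.
\emph{Theoretical Computer Science}, 88(2):325--349, 1991.

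\bibitem{WS91b}
Andreas Weber and Helmut Seidl.
On finitely generated monoids of matrices with entries in $\mathbb{N}$.
\emph{RAIRO Informatique Th\'eorique et Applications}, 25(1):19--38, 1991.

\end{thebibliography}

\end{document}
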